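# On free Hom-associative algebras and deformations of Hom-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit bases of free Hom-associative algebras, with and without multiplicativity, and determine the Hilbert series of the Hom-associative operad. We also prove the conjectures of Hurle and Makhlouf on $L_\infty$-structures on the $\alpha$-type Hochschild and Chevalley–Eilenberg complexes.

## 1 Introduction

A *Hom-associative algebra* [MS] is a vector space with a product and a linear map $\alpha$ satisfying
$$\alpha(p)(qr)=(pq)\alpha(r).\tag{A}$$
It is *multiplicative* if moreover
$$\alpha(pq)=\alpha(p)\alpha(q).\tag{M}$$
These are the associative counterparts of Hom-Lie algebras [HLS], which arose from $q$-deformations of the Witt and Virasoro algebras.

Free Hom-associative algebras have resisted description. Yau [Y] obtained them as quotients of algebras of trees. Guo and Zheng [GZ] pointed out that no explicit construction was known, and gave one under the extra assumption $\alpha^2=1$. The rewriting rule (A) is not confluent [IM]. Hellström, Makhlouf and Silvestrov [HMS] computed the Hilbert series of the operad up to total degree $8$. We give bases in both cases, in Theorems 3.2 and 3.5. We also find the whole Hilbert series and show that no finite Gröbner basis exists.

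Deformation theory has a similar gap. Hurle and Makhlouf introduced the $\alpha$-type complexes, which describe simultaneous deformations of the product and of $\alpha$. They conjectured that these complexes underlie $L_\infty$-algebras, in [HM1, Conjecture 20] for Hom-associative algebras and in [HM2, Section 3] for Hom-Lie algebras, and they computed the first terms. We prove both conjectures in Theorem 3.7.

The bases come from reading a tree row by row, because (A) changes only one row. For the conjectures, we take homotopy Hom-algebras in which $\alpha$ commutes strictly with the operations, and resolve these commutation relations. The homology is controlled by a principal part of the differential, as for the diagrams of algebras in [Ma1] and [D]. The remaining terms exist by obstruction theory, and a count of levels forces their linear part to be the one prescribed by Hurle and Makhlouf.

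In **Section 2**, we fix notation and recall the $\alpha$-type complexes.

In **Section 3**, we state the main theorems and compare them with earlier results.

In **Section 4**, we prove the theorems on bases.

In **Section 5**, we prove the conjectures, and show that the dg operad behind them is not a resolution.

In **Section 6**, we prove that the Hilbert series is not differentially algebraic.

## 2 Basics

### 2.1 Conventions

- The ground field $k$ has characteristic $0$. The results on bases concern sets, so they hold over any commutative ring.
- Operads are nonsymmetric, except in the Lie case. See [LV] for background.
- $\mathbb F(V)$ is the free operad on $V$. A *quism* is a quasi-isomorphism.
- The root of a tree is at the top, on level $0$.

### 2.2 Terms and words

A *term* is a planar rooted tree with vertices $\mu$ (two children), $\alpha$ (one child) and $x$ (leaves). Let $\mathsf H$ be the set of terms modulo (A), and let $\mathsf M$ be the set of terms modulo (A) and (M).

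Neither identity permutes or repeats variables. Hence $\mathsf H$ and $\mathsf M$ are operads in sets. The free algebra on a set $X$ has as a basis the elements of $\mathsf H$, respectively $\mathsf M$, with leaves labelled by $X$. So it suffices to describe these two sets.

The *word* $\pi t$ of a term $t$ lists the levels of its leaves from left to right. Both identities preserve it. Words arising in this way are *admissible* and form a set $\mathsf W$. Juxtaposition of words means concatenation, and $w^{\pm}$ is $w$ with $\pm1$ added to every entry. Thus
$$\pi(\alpha t)=(\pi t)^+,\qquad \pi(st)=(\pi s\,\pi t)^+.$$

If $t$ has at least two leaves, form $t\setminus i$ by deleting the $i$-th leaf with the chain of $\alpha$'s above it, and turning the nearest $\mu$ above it into $\alpha$. This turns an instance of (A) or (M) into an instance of (A), of (M), or of equality. So it is well defined on $\mathsf M$. It also shows that nonempty subwords of admissible words are admissible.

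For a word $w$ with nonnegative entries, let $\nu(w)$ be the least number of admissible words with concatenation $w$. It is attained by the *greedy splitting*, which repeatedly removes the longest admissible prefix. A word is admissible iff it is $(0)$, or has positive entries and $\nu(w^-)\le2$. These two rules compute $\mathsf W$ and $\nu$.

**2.1 Definition.** An element of $\mathsf M$ is *thin* if it lies in $\alpha\mathsf M$, and *thick* if it is neither thin nor $x$. An admissible word $w$ is *thin* if $w^-$ is admissible, and *thick* if it is neither thin nor $(0)$.

An element with a thick word is thick. The converse can fail. By (M), a product of two thin elements is thin.

### 2.3 The $\alpha$-type complexes

For a vector space $A$, put $C^1=\mathrm{Hom}(A,A)$ and
$$C^n=\mathrm{Hom}(A^{\otimes n},A)\oplus\mathrm{Hom}(A^{\otimes n-1},A)\qquad(n\ge2).$$
Suppose $A$ is multiplicative Hom-associative. For a $p$-ary cochain $f$, define $\gamma f=\alpha f-f\alpha^{\otimes p}$ and
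$$\begin{aligned}
b_rf={}&\alpha^r(x_1)f(x_2,\dots,x_{p+1})+\sum_{i=1}^p(-1)^if(\alpha x_1,\dots,x_ix_{i+1},\dots,\alpha x_{p+1})\\
&+(-1)^{p+1}f(x_1,\dots,x_p)\alpha^r(x_{p+1}),\\
e_rf={}&\alpha^r(x_1x_2)f(x_3,\dots,x_{p+2})-f(x_1,\dots,x_p)\alpha^r(x_{p+1}x_{p+2}).
\end{aligned}$$

A multiplicative Hom-Lie algebra has a skew-symmetric bracket preserved by $\alpha$, with $\sum_{\rm cyc}[\alpha p,[q,r]]=0$. In this case the cochains are skew-symmetric, $\gamma$ is unchanged, and
$$\begin{aligned}
b_rf={}&\sum_i(-1)^{i+1}[\alpha^rx_i,f(\dots\hat x_i\dots)]+\sum_{i<j}(-1)^{i+j}f([x_i,x_j],\alpha x_1,\dots\hat x_i\dots\hat x_j\dots,\alpha x_{p+1}),\\
e_rf={}&\sum_{i<j}(-1)^{i+j+1}[\alpha^r[x_i,x_j],f(\dots\hat x_i\dots\hat x_j\dots)].
\end{aligned}$$

The differential of [HM1, HM2] on $C^n$ is
$$\delta(\varphi,\psi)=(b_{n-1}\varphi-e_{n-2}\psi,\ \gamma\varphi-b_{n-1}\psi),\tag{1}$$
with $\psi=0$ for $n=1$. Its square vanishes because
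$$b_{r+1}b_r=e_r\gamma,\qquad \gamma b_r=b_{r+1}\gamma,\qquad \gamma e_r=e_{r+1}\gamma,\qquad b_{r+2}e_r=e_{r+1}b_{r+1}.$$
These equations follow by expanding both sides and applying the defining identities of $A$.

## 3 Statement of main theorems

### 3.1 Free algebras

The $j$-th *row* of a term is the sequence of letters on level $j$. A term is determined by its rows, and permuting the letters of a row gives another term.

**3.1 Definition.** We divide the rows into *blocks*, starting with the root, which is a block. A *run* is a maximal segment of a block containing no leaf. It is *mixed* if it contains both $\mu$ and $\alpha$. The blocks of the next row are as follows:

- all the children of a mixed run together form one block;
- in any other run, the children of each vertex form a block of their own.

Permuting letters within runs does not change the positions of blocks or runs.

Let $h(x,a)$ be the generating series of $\mathsf H$, where $x$ counts leaves and $a$ counts $\alpha$'s.

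**3.2 Theorem.**

1. Two terms are equal in $\mathsf H$ iff they differ by permutations of letters within runs. Hence the terms whose runs all read $\alpha^j\mu^i$ are normal forms for $\mathsf H$.
2. We have $h=F_1$, where $F(\lambda)=1+\sum_{n\ge1}F_n(x,a)\lambda^n$ is the unique solution with all $F_n(0,0)=0$ of
$$F=\frac{R}{1-x\lambda R},\qquad R=\frac1{1-\lambda F_2}+\frac{a\lambda F_1}{1-a\lambda F_1}+\sum_{i,j\ge1}a^j\lambda^{i+j}F_{2i+j}.\tag{2}$$
3. The series $h$ is not differentially algebraic. In particular, the ideal generated by (A) has no finite Gröbner basis for any monomial order.

### 3.2 Free multiplicative algebras

**3.3 Lemma.** For $s,t\in\mathsf M$, we have $\alpha s=\alpha t$ iff $\pi s=\pi t$.

We may therefore write $\alpha w\in\mathsf M$ for $w\in\mathsf W$. For $u,z,v\in\mathsf W$ and $q\in\mathsf M$, put
$$\langle u,q,v\rangle:=(pq)\alpha(r)=\alpha(p)(qr),\qquad [u,z,v]:=\langle u,\alpha z,v\rangle,$$
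where $\pi p=u$ and $\pi r=v$. By the lemma, the choice of $p$ and $r$ does not matter.

**3.4 Definition.** A *cell sequence* for $(u,z,v)$ is a sequence $(P_1,\dots,P_5)$ of admissible words with
$$P_1P_2=u^-,\qquad P_3=z,\qquad P_4P_5=v^-.$$
We omit $P_1,P_2$ if $u=(0)$, and $P_4,P_5$ if $v=(0)$.

Suppose $z\neq(0)$. The *core* $\zeta$ is the maximal segment of $\omega=u^-zv^-$ which contains $z$ and has positive entries. The only admissible word with a zero entry is $(0)$, so $\zeta$ consists of some number $c$ of consecutive cells. The part of $\omega$ outside $\zeta$ determines the other cells, and hence $c$.

The triple is *loose* if $z\ne(0)$, $c\ge2$, and some cell sequence has a thin cell in the core. Otherwise it is *tight*.

**3.5 Theorem.** Every element of $\mathsf M$ has exactly one of the following forms:

1. $x$;
2. $\alpha w$ with $w\in\mathsf W$;
3. $st$, where one of $s,t$ is $x$ or both are thick;
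4. $\langle u,q,v\rangle$, where $q=x$, or $q$ is thick and $u,v$ are not thin;
5. $[u,z,v]$, where $u,v$ are not thin and the triple is tight;
6. $[u,z,v]$, where $u,v$ are not thin, the triple is loose and $\nu(\zeta^-)=2c-1$.

The elements of forms 3–6 are exactly the thick ones. In forms 2–5 the data are unique. Two triples of form 6 give the same element iff they have the same $\omega$ and the same core in the same position.

The elements $s,t,q$ have fewer leaves than the element they describe, so this constructs $\mathsf M$ recursively.

**3.6 Remark.** Laurent-Gengoux, Makhlouf and Teles [LMT] observed that $\alpha$ is not injective on the free multiplicative algebra. They also showed that the bracketing is irrelevant when all leaves lie on one sufficiently deep level. Lemma 3.3 gives the exact kernel: $\ker\alpha^j=\ker\pi$ for every $j\ge1$.

For example, $(x\,\alpha x)(\alpha x\,x)$ and $\langle(0),xx,(0)\rangle$ both have the word $(2,3,3,2)$. They have forms 3 and 4, so they are different, but their images under $\alpha$ agree.

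### 3.3 Deformations

**3.7 Theorem.** Let $A$ be a vector space, and place $C^n$ in degree $n-1$. Then $C^*$ carries an $L_\infty$-structure with the following properties:

- its Maurer–Cartan elements $(\mu,\alpha)\in C^2$ are exactly the multiplicative Hom-associative structures on $A$;
- the differential twisted by such an element is (1).

The same holds for skew-symmetric cochains and multiplicative Hom-Lie structures.

The plan of deriving the brackets from a quasi-free operad is that of [HM1, HM2], where it is carried out in low degrees. Our construction in all degrees is inductive; we do not claim closed formulas for the higher brackets.

## 4 Proof of the theorems on bases

### 4.1 Runs

An application of (A) exchanges two sibling letters $\mu,\alpha$ on some level $j$ and changes no other row. We call this a *move on level $j$*. Whether it is possible depends only on rows $j-1$ and $j$.

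**4.1 Lemma.**

(a) Two adjacent positions of a block on level $j$ can be made siblings by moves on levels $<j$.

(b) Two adjacent letters of a run on level $j$ can be transposed by moves, leaving all other rows unchanged.

*Proof.* We use induction on $j$, the case $j=0$ being empty.

For a given $j$, (a) implies (b): make the two letters siblings, exchange them, and undo the moves on the levels $<j$.

Assume (b) for $j$. We need to prove (a) for $j+1$ only for the children of a mixed run, say with $m\ge1$ letters $\mu$ and $l\ge1$ letters $\alpha$. Consider the positions $s+1,s+2$ of this block, where $0\le s\le2m+l-2$. Since $l\ge1$, we can write $s=2m'+l'$ with $0\le m'<m$ and $0\le l'\le l$. By (b), we can rearrange the run to start with $\mu^{m'}\alpha^{l'}\mu$. The two positions are then siblings. ∎

*Proof of Theorem 3.2, parts 1 and 2.* Siblings lie in one block, so every move is a transposition within a run. Lemma 4.1(b) gives the converse.

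Let $F_n$ count the normal ways of filling a block with $n$ positions, together with everything below it. A run $\mu^i$ contributes $F_2^i$, a run $\alpha^j$ contributes $(aF_1)^j$, and a mixed run $\alpha^j\mu^i$ contributes $a^jF_{2i+j}$. Thus $R$ counts possibly empty runs, with $\lambda$ marking their length. A block is a sequence of such runs separated by leaves, which gives (2).

The system reads $F_1=x+aF_1+F_2$ for $n=1$. For $n\ge2$, it expresses $F_n$ through products of at least two series without constant term. So it is solved uniquely, degree by degree. ∎

### 4.2 The kernel of $\alpha$

**4.2 Lemma.** If the leaves $i$ and $i+1$ of $t\in\mathsf M$ have the same level, then $\alpha t=s\circ_i\mu$ for some $s\in\mathsf M$.

*Proof.* Use (M) to push all $\alpha$'s of $t$ down to the leaves, so that $t=t_1t_2$. If both leaves lie in one factor, use $\alpha t=\alpha(t_1)\alpha(t_2)$ and induction.

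Otherwise they are the last leaf of $t_1$ and the first leaf of $t_2$. Let $p$ and $q$ be the numbers of $\mu$'s above them in $t_1$ and $t_2$. By symmetry, assume $p\le q$.

In $\alpha(t_1)\alpha(t_2)$, push the second $\alpha$ down along the path to leaf $i+1$. Each of the $q$ vertices $\mu$ of $t_2$ on this path now has right child $\alpha$. Let $u_j,v_j$ be the vertices on level $j\ge1$ of the paths to the two leaves. They are adjacent in their row. Moreover:

- $u_1$ is $\alpha$, and $u_2,\dots,u_{p+1}$ are $\mu$;
- $v_1,\dots,v_q$ are $\mu$;
- all the later vertices before the leaves are $\alpha$.

We claim that $u_j,v_j$ lie in one block for $j\le q+1$. For $j=1$ they are siblings. If the claim holds for some $j\le q$, then their run is mixed. Indeed, it contains $v_j=\mu$, and also a letter $\alpha$, namely $u_1$ if $j=1$ and the right sibling of $v_j$ otherwise. So the claim holds for $j+1$.

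If $u_{q+1}=\mu$, the run on level $q+1$ is mixed too, and $u_{q+2},v_{q+2}$ lie in one block. In either case, we find two adjacent positions of one block which both carry a subterm $\alpha^lx$, with the same $l\geq0$. Make them siblings by Lemma 4.1(a), and use $\alpha^l(x)\alpha^l(x)=\alpha^l(xx)$. ∎

*Proof of Lemma 3.3.* We must show that $\alpha t$ depends only on $w=\pi t$. We use induction on the largest entry $d$ of $w$, the case $d=0$ being trivial.

Cut a term for $t$ at level $d-1$. Then $t$ is obtained from a term $t'$ by grafting $\mu$ or $\alpha$ onto some of its leaves of level $d-1$. Suppose two consecutive leaves $i,i+1$ of $t'$ both receive a graft. Lemma 4.2 gives $\alpha t'=s\circ_i\mu$, and deleting leaf $i$ gives $\alpha(t'\setminus i)=s\circ_i\alpha$. Hence the following operations do not change $\alpha t$:

- replace the grafts $(\alpha,\mu)$ by $(\mu,\alpha)$, by (A);
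- replace the grafts $(\alpha,\alpha)$ by a single $\mu$, and $t'$ by $t'\setminus i$, by (M).

So we may assume that each maximal segment of entries $d$ in $w$ comes from grafts $\mu,\dots,\mu$ followed by at most one $\alpha$. Then $w$ determines the grafts and $\pi t'$. By induction it determines $\alpha t'$, and therefore $\alpha t$. ∎

### 4.3 Factorizations

A *factorization* of an element of $\mathsf M$ is a pair whose product is that element. A pair is *rigid* if one member is $x$ or both are thick.

A set $T\subset\mathsf W\times\mathsf M\times\mathsf W$ is *closed* if the following condition and its mirror image hold. Whenever $(u,q,v)\in T$ and $\pi p=u$, the product $pq$ is thick, and every factorization $(p',q')$ of it has $(\pi p',q',v)\in T$.

**4.3 Lemma.**

(a) The product of a rigid pair is thick and has no other factorization.

(b) Let $T$ be closed and $(u,q,v)\in T$. Then $\langle u,q,v\rangle$ is thick, and every triple representing it lies in $T$. Its factorizations have the form $(p'q',\alpha r')$ or $(\alpha p',q'r')$ with $(\pi p',q',\pi r')\in T$.

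*Proof.* Let $S$ be a set of pairs, none with two thin members, such that
$$(pq,\alpha r)\in S\iff(\alpha p,qr)\in S.$$
Consider the terms with root $\mu$ whose two branches represent a pair in $S$. This set of terms is stable under (A) and (M), applied at any vertex. So the product of a pair in $S$ is thick, and all its factorizations lie in $S$.

For (a), let $S$ consist of the given pair.

For (b), let $S$ consist of the pairs $(pq,\alpha r)$ and $(\alpha p,qr)$ with $(\pi p,q,\pi r)\in T$. Each has one thick and one thin member. If $(p'q',\alpha r')\in S$, it therefore equals a pair $(pq,\alpha r)$ of the first kind. Closedness gives $(\pi p',q',\pi r')\in T$, so $(\alpha p',q'r')\in S$. The mirror argument is the same, and all the assertions follow. ∎

Let $P$ be a cell sequence for $(u,z,v)$, and choose any $p_i\in\mathsf M$ with $\pi p_i=P_i$. Whenever the cells involved are present, (A) gives
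$$[u,z,v]=\langle\pi(\alpha p_1),p_2p_3,v\rangle=\langle u,p_3p_4,\pi(\alpha p_5)\rangle.\tag{3}$$
So each product $p_ip_{i+1}$ occurs in an expression for $[u,z,v]$. If one of these products is thin, then so is $[u,z,v]$. For instance, if $p_1p_2$ or $p_2p_3$ is thin, then $(p_1p_2)\alpha(p_3)=\alpha(p_1)(p_2p_3)$ is thin, and $[u,z,v]$ is its product with a thin element.

**4.4 Lemma.** Let $(u,z,v)$ be loose. If $\nu(\zeta^-)<2c-1$, then $[u,z,v]$ is thin. Otherwise $\nu(\zeta^-)=2c-1$, and $[u,z,v]$ depends only on $\omega$ and the position of $\zeta$.

*Proof.* Each cell of the core is $S^+$ or $(SS')^+$ with $S,S'$ admissible. By (3) and (A), replacing two adjacent cells $S^+,(S'S'')^+$ by $(SS')^+,S''^+$ does not change the element. So a thin cell can be moved along the core.

If the core has two thin cells, then $\nu(\zeta^-)<2c-1$. We can make these cells adjacent and choose thin elements for them, so $[u,z,v]$ is thin.

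Otherwise we have a splitting $\zeta^-=S_1\cdots S_{2c-1}$ into admissible words. The cells arise by leaving one odd-numbered $S_j$ alone and pairing the others. The element does not depend on which one is left alone. In particular, any two adjacent words $S_j,S_{j+1}$ can be put into one cell. Hence we may move the cut between them, provided both stay admissible. If $S_jS_{j+1}$ is itself admissible, we obtain two thin cells, and the element is thin.

For $j=1,2,\dots$ in turn, replace $S_j$ by the longest admissible prefix of $S_jS_{j+1}$. If this is ever the whole word, then $\nu(\zeta^-)<2c-1$ and the element is thin. If not, we reach the greedy splitting of $\zeta^-$. It then has $2c-1$ pieces and depends only on $\zeta$. ∎

*Proof of Theorem 3.5.*

**Existence.** Let $t$ be thick and not of form 3. Then $t$ is the product of a thin and a thick element, so $t=\langle u,q,v\rangle$.

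Suppose this is not of form 4. Then we may assume that $q$ is thin. Indeed, if $q=q_1q_2$ is thick and, say, $u=\pi(\alpha p)$, we use $\alpha(p)(q_1q_2)=(pq_1)\alpha(q_2)$. Thus $t=[u,z,v]$. Neither $u$ nor $v$ is thin, since otherwise $t$ would be thin. By Lemma 4.4, $t$ has form 5 or 6.

**Uniqueness for forms 2–4.** Form 2 is handled by Lemma 3.3, and form 3 by Lemma 4.3(a). Forms 4–6 have a factorization which is not rigid, so they differ from form 3.

A triple of form 4 is a closed set by itself, by Lemma 4.3(a). So its element is thick and has no other representing triple. In particular, it has none with a thin middle entry, so it differs from forms 5 and 6.

**Uniqueness for forms 5 and 6.** Let $\Sigma$ consist either of one triple of form 5, or of all triples of form 6 with given $\omega$ and $\zeta$. In the second case, these all give one element by Lemma 4.4. Let $\tilde\Sigma$ be the set of sequences $(p_i)$ in $\mathsf M$ whose words form a cell sequence for a triple in $\Sigma$. We claim:

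$(*)$ If $(p_i)\in\tilde\Sigma$, then each product $p_ip_{i+1}$ is thick. Replacing $(p_i,p_{i+1})$ by another factorization of it gives a member of $\tilde\Sigma$.

For $i=1,4$, the product has the thick word $u$ or $v$, and the triple does not change.

Let $i=2$; the case $i=3$ is symmetric. If $(p_2,p_3)$ is rigid, apply Lemma 4.3(a). Otherwise both cells lie in the core and one is thin, so we are in form 6. Since $\nu(\zeta^-)=2c-1$, no two adjacent cells of the core have an admissible concatenation, however the core is divided into $c$ cells. Thus $p_2p_3$ has a thick word. Any other factorization of it is again not rigid. So the new triple has the same core and is loose, and its outer words are not thin. This proves $(*)$.

Let $T$ consist of the triples
$$(u,\alpha z,v),\qquad(\pi(\alpha p_1),p_2p_3,v),\qquad(u,p_3p_4,\pi(\alpha p_5))$$
arising from members of $\tilde\Sigma$ as in (3). We check that $T$ is closed; by symmetry, it suffices to work on the left.

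Let $q$ be the middle entry of a triple in $T$, and let $\pi p$ be its first entry. By $(*)$, the pair $(p,q)$ is rigid except in two cases:

- the triple is of the first kind and $p$ is thick, so $p=p_1p_2$;
- the triple is of the second kind and $p$ is thin, so $p=\alpha p_1$.

In both cases $pq=\langle\pi p_1,p_2,\pi p_3\rangle$ for a member $(p_i)$ of $\tilde\Sigma$. Keep $p_4,p_5$ fixed if they are present. By $(*)$, the triples $(\pi p_1',p_2',\pi p_3')$ coming from members of $\tilde\Sigma$ form a closed set. By Lemma 4.3(b), $pq$ is thick, and its factorizations have the form $(p_1'p_2',\alpha p_3')$ or $(\alpha p_1',p_2'p_3')$. These give triples in $T$.

So $T$ is closed. Hence $[u,z,v]$ is thick, and all triples representing it lie in $T$. Only those of the first kind have a thin middle entry, and they come from $\Sigma$. ∎

## 5 Proof of the conjectures

### 5.1 Lemmas

Let $\mathcal P$ be $\mathcal Ass$ or $\mathcal Lie$. Let $\mathcal P_\infty=\mathbb F(m_2,m_3,\dots)$ be its standard minimal model, with $|m_n|=n-2$. In the Lie case, all generators here and below are skew-symmetric.

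We normalize signs so that $\partial m_3$ is $p(qr)-(pq)r$, respectively $\sum_{\rm cyc}[p,[q,r]]$. For $n\ge3$, the terms of $\partial m_{n+1}$ containing $m_n$ are to form the Hochschild, respectively Chevalley–Eilenberg, coboundary of $m_n$.

Let $\mathcal F$ be the free operad on the following generators, where $n\ge2$.

| generator | arity | degree | height |
|---|---|---|---|
| $\alpha=\alpha_1$ | $1$ | $0$ | $1$ |
| $\mu_n$ | $n$ | $n-2$ | $n-1$ |
| $\alpha_n$ | $n$ | $n-1$ | $n$ |

The *word* of a monomial lists the sums of the heights along the paths to its inputs. For monomials in $\alpha$ and $\mu=\mu_2$, this agrees with Section 2.2. We give $m_n$ height $n-1$.

Let $\mathcal N$ be the operad spanned by all words, in which $w\circ_iw'$ replaces the entry $w_i$ by the word $w'$ shifted by $w_i$. In the aritywise tensor product $\mathcal P_\infty\otimes\mathcal N$, let $\mathcal K$ be spanned by the elements $T\otimes w$, where $T$ is a tree monomial and $w\ge\pi T$ entrywise. The differential does not increase the entries of $\pi T$, so $\mathcal K$ is a dg suboperad. Its algebras are the homotopy Hom-algebras of [Das] and [SC].

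Define a surjection $\phi:\mathcal F\to\mathcal K$ by
$$\phi(\alpha)=1\otimes(1),\qquad\phi(\mu_n)=m_n\otimes(n-1,\dots,n-1),\qquad\phi(\alpha_n)=0\quad(n\ge2).$$
Let $\mathcal F_{<n}$ be generated by the generators of arity $<n$, and let $\mathcal K_{<n}$ be its image.

The next lemma is a variant of [D, Lemma 4.1], whose method goes back to [Ma1]. Here $\partial\mu_j$ involves $\alpha$, so we include a proof.

**5.1 Lemma.** Suppose $\mathcal F_{<n}$ has a differential which preserves words and commutes with $\phi$. Suppose also that $\partial\alpha=0$ and, for $2\le j<n$,
$$\partial\mu_j\in\mathcal F_{<j},\qquad\partial\alpha_j=\alpha\mu_j-\mu_j\alpha^{\otimes j}+\omega_j,\qquad\omega_j\in\mathcal F_{<j}.\tag{4}$$
Then $\phi:\mathcal F_{<n}\to\mathcal K_{<n}$ is a quism.

*Proof.* The component of each word is finite-dimensional. Filter both sides by the number of generators of arity $\ge2$. A monomial of arity $j$ in $\mathcal F_{<j}$ contains at least two such generators. So the associated graded differential vanishes on $\mathcal K_{<n}$. On $\mathcal F_{<n}$, it is given by
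$$\alpha_j\mapsto\alpha\mu_j-\mu_j\alpha^{\otimes j}$$
and vanishes on the other generators.

The *shape* of a monomial is obtained by erasing the $\alpha$'s and replacing $\mu_j,\alpha_j$ by $m_j$. The graded complex splits into pieces $C(T,w)$ according to shape and word, and $C(T,w)=0$ unless $w\ge\pi T$.

We claim that for $w\ge\pi T$ the homology of $C(T,w)$ is one-dimensional. It is spanned by the monomial which contains no $\alpha_j$ with $j\geq2$ and has all its $\alpha$'s at the inputs. This monomial maps to $T\otimes w$, so the claim proves the lemma.

The claim is clear for the trivial tree. Otherwise a monomial starts at the root with $\alpha^l\mu_j$ or $\alpha^{l-1}\alpha_j$. The differential does not increase $l$, so we filter by $l$. For $l\ge1$, the graded piece is the cone of the isomorphism
$$\alpha^{l-1}\alpha_j(\cdots)\mapsto\alpha^l\mu_j(\cdots),$$
so it is acyclic. The piece $l=0$ is the tensor product of the complexes of the branches of $T$. We conclude by induction and the Künneth formula. ∎

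**5.2 Lemma.** There is a differential on $\mathcal F$ which preserves words, satisfies (4) for all $j$, and makes $\phi$ a quism.

*Proof.* Start with $\partial\alpha=0$, and suppose $\partial$ is defined on $\mathcal F_{<n}$. By Lemma 5.1, $\phi$ is a surjective quism there. So it is surjective on cycles and has an acyclic kernel.

Lift the cycle $\partial\phi(\mu_n)\in\mathcal K_{<n}$ to a cycle $z_n\in\mathcal F_{<n}$ with the same word. Put $\partial\mu_n=z_n$.

The element $\alpha z_n-z_n\alpha^{\otimes n}$ is a cycle in the kernel of $\phi$. So it equals $-\partial\omega_n$ for some $\omega_n\in\mathcal F_{<n}$ in that kernel, with word $(n,\dots,n)$. Define $\partial\alpha_n$ by (4). Then $\partial^2\alpha_n=0$ and $\phi\partial\alpha_n=0$.

In the Lie case, we skew-symmetrize $z_n$ and $\omega_n$. Finally, Lemma 5.1 for all $n$ shows that $\phi$ is a quism. ∎

The words force $\partial\alpha_2=\alpha\mu-\mu\alpha^{\otimes2}$, and they force $\partial\mu_3$ to be the Hom-associativity, respectively Hom-Jacobi, relation. So $\mathcal M:=H_0(\mathcal F)$ is the operad of multiplicative Hom-associative, respectively Hom-Lie, algebras.

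Let $\Omega$ be the free infinitesimal $\mathcal M$-bimodule on symbols $dg$, one for each generator $g$ of $\mathcal F$. It is spanned by expressions
$$t\circ_i dg(t_1,\dots,t_p),\qquad t,t_1,\dots,t_p\in\mathcal M.$$
Let $d:\mathcal F\to\Omega$ be the derivation with $g\mapsto dg$. Then $\partial(dg):=d(\partial g)$ defines a differential on $\Omega$.

**5.3 Lemma.** For $n\ge2$,
$$\partial(d\mu_{n+1})=b_{n-1}(d\mu_n)-e_{n-2}(d\alpha_{n-1}),\qquad\partial(d\alpha_n)=\gamma(d\mu_n)-b_{n-1}(d\alpha_{n-1}).$$

*Proof.* The right-hand sides define a bimodule map $\partial'$, which we set to zero on $d\mu$ and $d\alpha$. It preserves words. The verification of $\delta^2=0$ uses only the defining identities of $\mathcal M$, so it also gives $\partial'^2=0$.

For $n=2$, the lemma is the linearization of the two defining relations. Let $n\ge3$, and assume that $\partial=\partial'$ on $d\mu_n$ and $d\alpha_{n-1}$.

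Let $g$ be $\mu_{n+1}$ or $\alpha_n$, and put $\xi=(\partial-\partial')dg$. Then $\xi$ has degree $n-2$, so it involves only $d\mu_n$ and $d\alpha_{n-1}$. All entries of its word equal $n$. By the assumption, $\partial\xi=0$.

First we show that $d\mu_n$ does not occur in $\xi$. For $g=\alpha_n$ this follows from (4). For $g=\mu_{n+1}$, a contributing monomial of $z_{n+1}$ has shape $m_2\circ_im_n$ or $m_n\circ_im_2$. A path through both vertices already has height $n$, so the shape determines where the $\alpha$'s are. The coefficients are therefore fixed by $\phi z_{n+1}=\partial\phi(\mu_{n+1})$, and these terms give $b_{n-1}(d\mu_n)$.

Thus $\xi$ is a combination of terms $t\circ_id\alpha_{n-1}(t_1,\dots,t_{n-1})$. Since $\alpha_{n-1}$ has height $n-1$, the $i$-th input of $t$ has level $0$ or $1$. The case $t=\alpha$ is excluded by arity. So $t$ is the identity, or the product of its $i$-th input with $\alpha^{n-1}$ or $\alpha^{n-2}\mu$.

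For these $t$, the operations $t\circ_i\alpha$, with the $i$-th input marked, are linearly independent. This is seen from their images in $\mathcal P\otimes\mathcal N$.

Suppose $\xi\ne0$, and take its terms in which the marked input has the largest level $l$. By (4), the terms of $\partial\xi$ with $d\mu_{n-1}$ on level $l+1$ are exactly the corresponding terms
$$(t\circ_i\alpha)\circ_id\mu_{n-1}(t_1,\dots,t_{n-1}).$$
Their sum is nonzero, which contradicts $\partial\xi=0$. ∎

*Proof of Theorem 3.7.* We use the following standard result [Ma2, MV]. Let $(\mathbb F(V),\partial)$ be a quasi-free operad whose differential has no constant term. Put $\mathfrak g=\mathrm{Hom}(V,\mathcal End_A)$, using equivariant maps in the symmetric case, with generators of degree $j$ contributing in degree $j+1$. Then:

- $\mathfrak g$ is an $L_\infty$-algebra, whose $r$-th bracket substitutes $r$ cochains into the terms of $\partial$ with $r$ generators;
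- its Maurer–Cartan elements are the dg operad morphisms $\rho:\mathbb F(V)\to\mathcal End_A$;
- the differential twisted by $\rho$ is precomposition with $\partial$ on $\rho$-derivations, up to a sign depending on the degree.

For $\mathcal F$, the generators of degree $n-2$ are $\mu_n$ and $\alpha_{n-1}$. So $\mathfrak g=C^{\ge2}$. Since $A$ lies in degree $0$, the Maurer–Cartan elements are the $\mathcal M$-algebra structures on $A$. The $\rho$-derivations are the bimodule maps $\Omega\to\mathcal End_A$. By Lemma 5.3, the twisted differential is $\pm\delta$.

The Lie algebra $C^1=\mathfrak{gl}(A)$ acts on $\mathfrak g$ by derivations of all the brackets, because these are built from operadic compositions. Form the semidirect product, with $C^1$ in degree $0$. This does not change the Maurer–Cartan elements. The twisted differential of $\varphi\in C^1$ is, up to sign,
$$\varphi\cdot(\mu,\alpha)=\bigl(\varphi\mu-\mu(\varphi\otimes1)-\mu(1\otimes\varphi),\ \varphi\alpha-\alpha\varphi\bigr)=-\delta\varphi.$$
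Finally, rescaling the components $C^n$ with $n\neq2$ by $\pm1$ removes the signs. ∎

### 5.2 Discussion

The proof needs $\mathcal F$ to resolve $\mathcal K$, but not to resolve $\mathcal M$. The stronger statement is in fact false.

**5.4 Proposition.** In the associative case, $\mathcal M$ has no word-graded quasi-free resolution on the generators of $\mathcal F$.

*Proof.* The Euler characteristic of the component of a word does not depend on the differential. By Lemma 5.2, it can be computed in $\mathcal K$.

Let $\chi_l(x)$ be the generating polynomial of these Euler characteristics for the words $(l,\dots,l)$. Sorting trees by the arity of the root gives
$$\chi_l=x+\sum_{r=2}^{l+1}(-1)^r\chi_{l-r+1}^{\,r}.$$
Hence
$$\chi_0=x,\qquad\chi_1=x+x^2,\qquad\chi_2=x+\dots+x^4,\qquad\chi_3=x+\dots+x^5+2x^6+2x^7+x^8.$$
The coefficient of $x^7$ in $\chi_4=x+\chi_3^2-\chi_2^3+\chi_1^4-\chi_0^5$ is $8-12+4=0$. But the word consisting of seven $4$'s is admissible, so the corresponding component of $\mathcal M$ is nonzero. ∎

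So the $\alpha$-type complex controls deformations in the sense of Theorem 3.7, but $\mathcal F$ is not the minimal model of $\mathcal M$. We leave open the description of that model, as well as bases of free Hom-Lie algebras.

## 6 The Hilbert series

We prove part 3 of Theorem 3.2. Here *differentially algebraic* means that the partial derivatives of the series generate a field of finite transcendence degree.

The series $h$ is invertible in $x$, so we may take $y=h$ as a new variable. Then $F_1=y$ and $x=y-ay-F_2$. Write $F_n=\sum_jf_{n,j}(y)a^j$.

Give $a$ weight $1$ and $F_N$ weight $N$, and substitute for $x$ in (2). For $n\ge2$ we obtain
$$F_n=y^n+aF_{2n-1}+\text{(other terms)}.\tag{5}$$
The other terms are multiples of monomials $a^eF_{N_1}\cdots F_{N_r}$ with $e\ge1$ and $e+\sum N_i\le2n$. Indeed, each of the $n$ positions contributes weight at most $2$, and the terms without an explicit $a$ sum to $(F_1-F_2+F_2)^n=y^n$. In particular, every $f_{n,j}$ is a polynomial.

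**6.1 Lemma.** For $j\ge5$, the polynomial $f_{2,j}$ has degree $2^{j-2}+3$.

*Proof.* We first compute modulo $a^4$. Put $D=1-\lambda F_2$, $R=1/D+aE$ and $s=\lambda y^2$. Then (2) gives
$$1/F=1-\lambda y+a\lambda y-aD^2E+a^2D^3E^2-a^3D^4E^3+O(a^4).$$
Solving order by order, we find for $n\ge2$
$$f_{n,0}=y^n,\qquad f_{n,1}=-(n-1)y^{n+1},\qquad f_{n,2}=\tbinom{n-2}2y^{n+2}.$$
The intermediate values are $D=1-s+a\lambda y^3+O(a^3)$ and
$$\begin{aligned}
E={}&\frac{\lambda y}{1-s}+a\lambda^2y^2\Bigl(\frac1{1-s}-\frac{2y^2}{(1-s)^2}\Bigr)\\
&+a^2\lambda^3y^3\Bigl(\frac1{1-s}-\frac{(3-s)y^2}{(1-s)^2}+\frac{(3+s)y^4}{(1-s)^3}\Bigr)+O(a^3).
\end{aligned}$$
Substituting these gives
$$1/F=1-\lambda y+a\lambda^2y^3-a^3\lambda^4\Bigl(y^7+\frac{y^9}{1-\lambda y^2}\Bigr)+O(a^4).$$
So $f_{n,3}$ vanishes for $n\le3$ and is monic of degree $2n+1$ for $n\ge4$.

Put $\beta_j(N)=N+j$ for $j\le2$, and $\beta_j(N)=2^{j-2}(N-1)+3$ for $j\ge3$. We have shown that $\deg f_{N,j}\le\beta_j(N)$ for $j\le3$.

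Since $f_{1,j}=0$ for $j\ge1$, only pairs $(N,j)$ with $N\ge2$ or $j=0$ matter. For two such pairs,
$$\beta_j(N)+\beta_{j'}(N')\le\beta_{j+j'}(N+N'),$$
with strict inequality if $j+j'\ge3$. For $j'\le j$, this is checked directly in the three cases $j'=0$, $1\le j'\le j\le2$, and $j'\geq1$ with $j\ge3$.

Now let $j\ge3$, and assume the degree bound up to order $j$. Consider one of the other terms in (5). Its contribution to $f_{n,j+1}$ has degree less than $\beta_j(2n-1)$. Indeed, if $e=1$, it has at least two factors $F_N$, or a single one with $N<2n-1$. If $e\ge2$, the degree is at most $\beta_{j-1}(2n-2)$.

Since $\beta_j(2n-1)=\beta_{j+1}(n)$, the bound holds in order $j+1$. Moreover, $f_{n,j+1}$ and $f_{2n-1,j}$ have the same coefficient in that degree.

Iterating, the coefficient of $f_{2,j}$ in degree $\beta_j(2)=2^{j-2}+3$ equals the coefficient of $f_{2^{j-3}+1,\,3}$ in the same degree. For $j\ge5$ this is $1$. ∎

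*Proof of Theorem 3.2, part 3.* Suppose $h$ is differentially algebraic. By the chain rule, so is its inverse $y-ay-F_2$, and hence so is $f=F_2(y,a)$. Put $\theta=a\,\partial/\partial a$. Then
$$Q(f,\theta f,\dots,\theta^rf)=0$$
for a nonzero polynomial $Q$ with coefficients in $\mathbb Q[y,a]$.

We apply the classical recursion of Hurwitz [Hu]. Choose $Q$ of least total degree. Then its partial derivatives $Q_i$ do not all vanish on $f$. Let $l$ be the least order in $a$ of the series $Q_i(f)$.

For $j>l$, let $g$ be the part of $f$ of order $<j$ in $a$. Taylor's formula gives
$$[a^{j+l}]\,Q(g)=-p(j)\,f_{2,j},\qquad p(j)=\sum_ij^i\,[a^l]\,Q_i(f)\in\mathbb Q[y].$$
For large $j$ we have $p(j)\ne0$, so the right-hand side has degree at least $2^{j-2}$ in $y$.

The left-hand side is a combination of products of boundedly many $f_{2,j'}$, with coefficients of bounded degree. In each product, all indices are less than $j$ and their sum is at most $j+l$. So at most one index exceeds $(j+l)/2$. By Lemma 6.1, the left-hand side has degree at most $2^{j-3}+O(2^{j/2})$. This is a contradiction.

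Finally, given a finite Gröbner basis, the normal monomials would be the trees avoiding finitely many patterns. These form a regular tree language, whose generating series is algebraic; compare [KP]. ∎
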